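# Moving breathers of infinite range in a 2-D hexagonal lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the hexagonal model of mica introduced by Marín, Eilbeck and Russell has exact finite-energy solutions in which a longitudinal breather travels along a crystal axis for all future time and leaves no energy behind. The breather is broad and of small amplitude. Its width grows as the cube root of the distance traveled, whereas every harmonic wave packet spreads linearly. Any finite number of these breathers, with distinct velocities, can be present in one exact solution.

---

Dark tracks along the atomic rows of muscovite mica have been attributed to localized lattice modes that carry energy over macroscopic distances [1]. Marín, Eilbeck and Russell [2] supported this quasi-one-dimensional (QOD) picture by simulating a potassium sheet, in which a breather followed a row for up to about $10^4$ sites. Bajārs, Eilbeck and Leimkuhler [3] reached $10^6$ sites in a related model, while an experiment [4] points to more than $10^7$. A moving breather resonates with phonons, and no computation of finite length can decide whether its energy must eventually disperse.

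This letter shows that it need not. We keep the potentials of [2] unchanged and construct solutions on the infinite lattice that carry all their energy to infinity along the crystal axes, in beams of zero opening angle. These breathers cover many sites and slowly broaden. We do not prove that the three- or four-atom pulse of [2] survives forever.

Label the atoms by the points $x$ of the lattice generated by $e_1=(1,0)$ and $e_{2,3}=(1/2,\pm\sqrt3/2)$. The Hamiltonian of [2] is

$$H=\sum_x\Big[\tfrac12|\dot u_x|^2+\alpha V(u_x)+\lambda\sum_{j=1}^3W(|ae_j+u_{x+e_j}-u_x|)\Big],\tag{1}$$

with $u_x\in\mathbb R^2$ and the Lennard-Jones and Morse potentials

$$W(r)=\big(1-(a/r)^6\big)^2,\qquad V(u)=\tfrac12\sum_{j,\pm}\big(1-e^{\,a-|u\pm ae_j|}\big)^2 .$$

We assume

$$\alpha,\lambda>0,\qquad a\ge1,\qquad m:=\frac{\alpha a^2}{24\lambda}>2 .\tag{2}$$

At the spacing $a=7$ used in [2], this covers every $\lambda\le\alpha$.

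Measure displacement in units of $a$, time in units of $a/\sqrt{72\lambda}$, and energy in units of $72\lambda$. For a bond put $w=u_{x+e_j}-u_x$ and $l=e_j\cdot w$. Through fourth order, the site and bond energies are

$$\frac m2|u|^2+\frac m{32}(7a+1)(a-1)|u|^4,\qquad \frac{l^2}2+\frac{l|w|^2}2-4l^3+\frac{|w|^4}8-6l^2|w|^2+\frac{64}3l^4 .\tag{3}$$

The equation of motion is $\ddot u+Du+N(u)=0$, with $N(u)=O(u^2)$. Writing $s=k_1/2$ and $\theta=\sqrt3k_2/2$, the symbol of $D$ is

$$D(k)=m+\begin{pmatrix}4\sin^2s+1-\cos s\cos\theta&\sqrt3\sin s\sin\theta\\ \sqrt3\sin s\sin\theta&3-3\cos s\cos\theta\end{pmatrix}.\tag{4}$$

Its eigenvalues are $\omega_\pm^2=m+d_\pm$, with $0\le d_\pm\le6$. Thus $\Omega=D^{1/2}$ has a smooth symbol, and (2) gives

$$\omega_{\max}<2\omega_{\min}.\tag{5}$$

On the axis $k=(k,0)$, with $k$ taken modulo $4\pi$, the longitudinal and transverse branches are

$$d_L=3-2\cos k-\cos(k/2),\qquad d_T=3-3\cos(k/2).$$

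Our carrier wave is the longitudinal mode at $k_0=(2\pi+q,0)$, with $2\pi/5\le q\le\pi/2$. It lies on the lower band. Denote its frequency by $\omega_0$, and the values of $d_L$ and its derivatives there by $d_0,d_0',\dots$. On this interval $d_0$ is increasing and $d_0'$ is concave, and

$$3.19<d_0<3.71,\qquad d_0'>1.6,\qquad d_0'''<0 .\tag{6}$$

The group velocity is $v=(d_0'/2\omega_0)e_1$. The matrix $G=-\frac12\nabla^2\omega_-(k_0)$ is diagonal, and $G_{22}>0$ because

$$\partial_\theta^2d_-(k_0)=-\cos(q/2)-\frac{6\sin^2(q/2)}{d_T-d_L}<0 .$$

Also $8\omega_0^3G_{11}=d_0'^2-2(m+d_0)d_0''$. The right side is negative at $q=2\pi/5$, positive at $q=\pi/2$, and has derivative $-2(m+d_0)d_0'''>0$. It therefore has one zero $q_*$, and $G$ is positive definite for $q>q_*$.

Let $Q$ be the Townes profile, the positive radial decaying solution of $Q-\Delta Q=Q^3$ in the plane. Let $g>0$ be the coefficient given in (10) below.

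**Theorem.** *Assume (2). There is $q_1>q_*$ such that, for each $q\in(q_*,q_1)$, the lattice (1) has an exact solution on an interval $[t_0,\infty)$, with $u,\dot u\in\ell^2$, of the form*

$$u_x(t)=\frac{2\varepsilon}{\sqrt g}\,Q\big(\varepsilon G^{-1/2}(x-X)\big)\cos(k_0\cdot x-\gamma)\,e_1+O_{\ell^2}(t^{-1/3}).\tag{7}$$

*Here $t^{1/3}\varepsilon(t)$ tends to a positive constant, $X(t)=vt+O(t^{1/3})$, and $\dot\gamma=\omega_0+\varepsilon^2$. The energy is*

$$E=\frac{4\omega_0^2\sqrt{\det G}}{\sqrt3\,g}\int Q^2 .$$

*For every $K$ and every $R\ge1$, the energy on the sites with $|x-vt|\ge Rt^{1/3}$ is at most $C_K(R^{-K}+t^{-K})$.*

*Moreover, take finitely many such solutions, each rotated by a multiple of $60^\circ$, with distinct velocities. Then there is an exact solution whose displacements and velocities differ from those of their sum by $O_{\ell^2}(t^{-K})$ for every $K$.*

The proof has three stages. We locate the phonons that can keep up with the breather, construct a solution that is accurate to all orders, and then correct it to an exact one. Throughout, $(\cdot,\cdot)$ is the real part of the $L^2$ or $\ell^2$ product, $\langle y\rangle=(1+|y|^2)^{1/2}$, and $O(t^{-\infty})$ means $O(t^{-K})$ for every $K$.

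We begin with the phonons. A *mode* is a wave vector together with a band. Let $\Sigma$ be the set of nondegenerate modes whose group velocity equals $v$.

**Lemma 1.** *(i) Near every point where the bands touch, $|v|-\partial_1\Omega(k)$ is positive definite. Hence $\Sigma$ is compact.*

*(ii) If $A,B\in\Sigma$ satisfy $k_A+k_B\equiv2k_0$ and $\omega_A+\omega_B=2\omega_0$, then both are the carrier.*

*Proof.* In the variables $(s,\theta)$ the reciprocal lattice is generated by $(\pi,\pm\pi)$, so points with $\sin\theta=0$ can be placed on the axis. By (4) the bands touch only there, at $k=0$ and $k=\pm4\pi/3$. At these points $\partial_1\Omega=\operatorname{diag}(d_L',d_T')/2\omega$. The slopes vanish at $0$. At $\pm4\pi/3$ they have modulus $3\sqrt3/4<d_0'$, and $d=9/2>d_0$. This proves (i).

For (ii), write $d'=\partial_1d$. On $\Sigma$ we have $d'=2|v|\omega$, so

$$d_A'+d_B'=2d_0'>3.2 .\tag{8}$$

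Suppose one mode is off the axis. Then both are. With $S=\sin^2s$, the characteristic equation of (4) is

$$\big[3\cos\theta+(2d-6S-3)\cos s\big]^2+4S(d-3S)^2-d^2=0 .$$

The condition $\partial_\theta d=0$ forces the bracket to vanish. Hence $d=6\sigma^3/(2\sigma-1)$ with $\sigma=\pm\sin s$, and

$$\sin^2\theta=\frac{\sigma^2(2\sigma^2-1)(2\sigma^2-4\sigma+3)}{(2\sigma-1)^2}.$$

It follows that $\sigma^2>1/2$, and so $0\le(1-\sigma)/(2\sigma-1)^2\le2$. The squared bracket does not contribute to first derivatives. Therefore

$$|d'|=3|\sigma\cos s|\,\Big|1-\frac{1-\sigma}{(2\sigma-1)^2}\Big|\le\frac32 ,$$

which contradicts (8). So both modes lie on the axis. They cannot both be transverse, since $|d_T'|\le3/2$.

If both are longitudinal, write their wave numbers as $2\pi+q\pm2\xi$ and put $c=\cos\xi$. Equation (8) becomes

$$(c-1)\big[8(1+c)\sin q-\sin(q/2)\big]=0 .$$

The root $c=1$ gives the carrier. Otherwise $8(1+c)=1/(2\cos(q/2))<1$, and

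$$d_A+d_B-2d_0=(1-c)\big[8(1+c)\cos q-2\cos(q/2)\big]<0 .$$

This is impossible, because $\omega_A+\omega_B=2\omega_0$ implies $\omega_A^2+\omega_B^2\ge2\omega_0^2$.

Finally let $A$ be longitudinal and $B$ transverse. Then $d_A'>d_0'$, and hence $d_A>d_0$. Since $d_B'>0$, we may take $k_B\in(0,2\pi)$ and $k_A=2q-k_B\in(-6\pi/5,\pi)$. On $(-6\pi/5,0]$ we have $d_L'<1.2$, and on $[0,3\pi/5]$ we have $d_L<3.04$. By (6), $k_A>3\pi/5$. Thus $k_B<2\pi/5$ and $d_B'<0.89$. But $d_B'=d_0'\omega_B/\omega_0>1.6\sqrt{2/5.71}>0.94$, a contradiction. ∎

We now turn to the approximate solution. Replace $u_x$ by a field $U(x,\phi,t)$, with $x\in\mathbb R^2$ and $\phi$ an angle, in which $(x,\phi)$ has the neighbors $(x\pm e_j,\phi\pm k_0\cdot e_j)$. Setting $\phi=k_0\cdot x$ recovers the lattice equation. The enlarged problem is invariant under continuous shifts of $x$ and $\phi$.

Expand $U=\sum_nU_n(x,t)e^{in(\phi-\omega_0t)}$ and put $\Psi=\mathbf e(k_0-i\nabla)\cdot U_1$, where $\mathbf e(k)$ is the real unit polarization of the lower band. Let $\partial_\tau=\partial_t+v\cdot\nabla$, and assign the orders $1,1,2$ to $\Psi,\nabla,\partial_\tau$. By (5), the matrix $D(nk_0)-n^2\omega_0^2$ is invertible except on the carrier and its conjugate. All other components of $U$ are therefore determined, order by order, as differential polynomials in $\Psi,\bar\Psi$ of order at least two. The remaining equation, divided by $-2\omega_0$, is

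$$i\partial_\tau\Psi-\nabla\cdot G\nabla\Psi-g|\Psi|^2\Psi=R_4+R_5+\cdots .\tag{9}$$

Here $R_j$ has order $j$, and each of its monomials has one more factor $\Psi$ than $\bar\Psi$. All coefficients are smooth in $q\in[2\pi/5,\pi/2]$. The coefficient of $\partial_1^3\Psi$ in $R_4$ is $id_0'''/12\omega_0$.

The cubic energy in (3) depends only on differences, so it produces no static displacement at order two. Write its coupling to the second harmonic as $\Psi^2F\cdot\bar U_2+\text{c.c.}$ Eliminating $U_2$ gives

$$\omega_0g=c_4+\bar F\cdot\big(4\omega_0^2-D(2k_0)\big)^{-1}F,\tag{10}$$

where the quartic terms of (3) contribute

$$\frac{c_4}6=\frac m{32}(7a+1)(a-1)+\frac{371}{24}(2-2\cos q)^2-\frac1{12}\big(2+2\cos(q/2)\big)^2>0 .$$

The matrix in (10) is positive by (5). Hence $g>0$.

We need standard facts about $Lw=(1-\Delta)w-Q^2(2w+\bar w)$ [5,6,7]. Its kernel is spanned over $\mathbb R$ by $iQ$ and $\nabla Q$. On imaginary functions it acts as $L_-=1-\Delta-Q^2\ge0$. The equation $Lw=f$ has a Schwartz solution whenever $f$ is Schwartz and orthogonal to the kernel. With $\Lambda=1+y\cdot\nabla$,

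$$L\Lambda Q=-2Q,\qquad L_-(|y|^2Q)=-4\Lambda Q,\qquad L_-(yQ)=-2\nabla Q .$$

Let $\rho$ be the real radial solution of $L\rho=|y|^2Q/4$. Then $\mu:=2(\rho,Q)=\frac14\int|y|^2Q^2$. Finally, if $\varphi_1,\dots,\varphi_8$ denote $iQ,\ \nabla Q,\ \Lambda Q,\ i|y|^2Q,\ \rho,\ iyQ$, then

$$(Lw,w)+\kappa\sum_j(w,i\varphi_j)^2\ge c\|w\|_{H^1}^2\tag{11}$$

for suitable $\kappa,c>0$.

Introduce parameters $p=(\varepsilon,b,h,\beta)$, with $\beta\in\mathbb R^2$, and give them the degrees $1,1,2,1$. We seek

$$\Psi=g^{-1/2}\varepsilon\,\psi(y;p)\,e^{i(\omega_0t-\gamma)},\qquad y=\varepsilon G^{-1/2}(x-X),$$

where

$$\dot p=\varepsilon^2\big(\varepsilon b,\ h,\ \mathfrak h(p),\ \mathfrak b(p)\big),\qquad \dot X=v+\varepsilon G^{1/2}\beta,\qquad\dot\gamma=\omega_0+\varepsilon^2 .\tag{12}$$

Put $\mathcal D=\varepsilon b\,\partial_\varepsilon+h\partial_b+\mathfrak h\partial_h+\mathfrak b\cdot\partial_\beta$. Equation (9) becomes

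$$\mathcal R:=(1-\Delta)\psi-|\psi|^2\psi+i(b\Lambda-\beta\cdot\nabla+\mathcal D)\psi-\sum_{j\ge1}\varepsilon^jr_j=0,\tag{13}$$

with $r_j$ coming from $R_{j+3}$. Each monomial of $R_{j+3}$ contains $j$ factors $\nabla$ modulo two. Thus (13) has the parity symmetry $(y,\varepsilon,\beta,\mathfrak b)\mapsto-(y,\varepsilon,\beta,\mathfrak b)$.

The shift symmetries give the action $-\iint U_t\cdot\partial_\phi U$ and the momentum $-\iint U_t\cdot G^{1/2}\nabla U$. Up to a common constant factor, these are the formal series $I$ and $\varepsilon J$, where

$$I=\|\psi\|^2+\frac{\varepsilon}{\omega_0}\big(v\cdot G^{-1/2}\nabla\psi,\,i\psi\big)+O(\varepsilon^2),\qquad J=(\nabla\psi,i\psi)+O(\varepsilon).$$

The potential energy is shift invariant, so only the residual contributes to their time derivatives. For arbitrary $\psi,\mathfrak h,\mathfrak b$ this gives

$$\mathcal DI=2(\mathcal R,i\psi),\qquad(\mathcal D+b)J=2(\mathcal R,\nabla\psi).\tag{14}$$

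**Lemma 2.** *Equation (13) has a formal solution $\psi=Q+\psi_1+\psi_2+\cdots$, $\mathfrak h=\mathfrak h_3+\cdots$, $\mathfrak b=\mathfrak b_2+\cdots$, where subscripts denote degree and $\psi$ has Schwartz coefficients. For this solution*

$$I_1=0,\qquad I_2=\mu(h+b^2)+P(\varepsilon,\beta),\qquad J_1=-\tfrac12\|Q\|^2(\beta-\varepsilon\beta_*),\tag{15}$$

*with a quadratic form $P$ and a constant vector $\beta_*$. If $q-q_*>0$ is small, then $\Gamma:=-P(1,\beta_*)>0$.*

*Proof.* The operator $\mathcal D$ raises degree and annihilates constants. Applying (14) to $\psi=Q$ shows that the residual of degree one is orthogonal to $\ker L$. We can therefore take

$$\psi_1=i\big(\tfrac14b|y|^2-\tfrac12\beta\cdot y\big)Q+\varepsilon\psi_{\rm odd},$$

with $\psi_{\rm odd}$ an odd function of $y$. This gives $I_1=0$.

By (14) again, the residual of degree two is orthogonal to $iQ$. We choose $\mathfrak b_2$ to make it orthogonal to $\nabla Q$, using the term $i\mathfrak b_2\cdot\partial_\beta\psi_1=\frac12\mathfrak b_2\cdot yQ$. We then solve for $\psi_2\perp\ker L$, and find $\partial_h\psi_2=\rho$. In degree $n\ge3$ the equation reads

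$$L\psi_n+i\mathfrak h_n\rho+\tfrac12\mathfrak b_n\cdot yQ=\text{known terms}.$$

Since $(\rho,Q)\ne0$ and $(y_iQ,\partial_jQ)=-\frac12\delta_{ij}\|Q\|^2$, it has a unique solution with $\psi_n\perp\ker L$.

The construction respects parity, so $I$ is even and $J$ is odd in $(\varepsilon,\beta)$. At $\varepsilon=\beta=0$, substitution shows that $e^{ib|y|^2/4}\big(Q+(h+b^2)\rho\big)$ solves (13) through degree two. Kernel terms in $\psi_2$ do not affect $I_2$. These facts and the formula for $\psi_1$ give (15).

To find the sign of $\Gamma$, let $\delta=\sqrt{G_{11}}\to0$. Each $x_1$-derivative brings a factor $\delta^{-1}$. Thus $r_1=i\xi\partial_1^3\psi$ plus terms with coefficients $O(\delta^{-2})$, where $\xi=d_0'''/(12\omega_0\delta^3)$. The coefficients of $r_2$ are $O(\delta^{-4})$.

Choose a constant $c_0$ and a real odd function $\zeta$ such that

$$L_-\zeta=\mathcal TQ,\qquad \mathcal T=\partial_1^3+c_0\partial_1,\qquad(\zeta,\nabla Q)=0 .$$

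Evaluate the homogeneous terms at $p=(1,0,0,\beta_*)$. The condition $J_1=0$ gives $\beta_*=c_0\xi e_1+O(\delta^{-2})$ and $\psi_1=i\xi\zeta+O(\delta^{-2})$. Hence

$$L\psi_2=\xi^2(Q\zeta^2-\mathcal T\zeta)-\tfrac12\mathfrak b_2\cdot yQ+O(\delta^{-5}).$$

Using $2(Q,\psi_2)=-(\Lambda Q,L\psi_2)$, we obtain

$$-\Gamma=\xi^2\big[\|\zeta\|^2-(Q\Lambda Q,\zeta^2)-(\mathcal T\Lambda Q,\zeta)\big]+O(\delta^{-5}).$$

Now $\mathcal T\Lambda Q=(\Lambda+3)L_-\zeta-2c_0\partial_1Q$, and integration by parts gives

$$(\Lambda L_-\zeta,\zeta)=-\|\nabla\zeta\|^2-(Q\,y\cdot\nabla Q,\zeta^2).$$

Consequently

$$\Gamma=2\xi^2(L_-\zeta,\zeta)+O(\delta^{-5}).$$

The Fourier transform shows that $\mathcal TQ\ne0$, so $(L_-\zeta,\zeta)>0$. Since $\xi^2$ is of exact order $\delta^{-6}$, the claim follows. ∎

Fix such a $q$ from now on, and put $\vartheta=k_0\cdot x-\gamma$. By Borel's lemma we may replace the formal series for $U/\varepsilon$, $\mathfrak h$ and $\mathfrak b$ by smooth functions of $p$ with the same Taylor series. The first is Schwartz in $y$ and periodic in $\vartheta$. The residual of the equation of motion then vanishes to infinite order at $p=0$.

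To select a trajectory, write $(b,h,\beta)=(\varepsilon\hat b,\varepsilon^2\hat h,\varepsilon\hat\beta)$ and let a prime denote $\varepsilon^{-3}d/dt$. The equations for $p$ become

$$\varepsilon'=\varepsilon\hat b,\qquad \hat b'=\hat h-\hat b^2,\qquad \hat h'=\varepsilon^{-3}\mathfrak h-2\hat b\hat h,\qquad \hat\beta'=\varepsilon^{-2}\mathfrak b-\hat b\hat\beta .\tag{16}$$

This system is smooth at $\varepsilon=0$. There (14) shows that $\hat I=I_2/\varepsilon^2$ and $\hat J=J_1/\varepsilon$ obey $\hat I'=-2\hat b\hat I$ and $\hat J'=-2\hat b\hat J$. By (15), $(\hat b,\hat I,\hat J)$ are coordinates on $\varepsilon=0$. Hence (16) has the equilibrium

$$\varepsilon=0,\qquad\hat b=-\sqrt{\Gamma/2\mu},\qquad\hat h=\hat b^2,\qquad\hat\beta=\beta_* .$$

The covector $d\varepsilon$ is a left eigenvector with negative eigenvalue $\hat b$. The stable manifold therefore contains an orbit with $\varepsilon>0$. Along it,

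$$\varepsilon^{-3}\sim3\sqrt{\Gamma/2\mu}\;t,\qquad X=vt+O(t^{1/3}).\tag{17}$$

We have obtained an approximate solution $u^{\rm a}$ of the form (7), with residual $O(t^{-\infty})$ in $\ell^2$.

It remains to remove this residual. For an exact solution $u$, put

$$z=\Omega^{1/2}(u-u^{\rm a})+i\Omega^{-1/2}(\dot u-\dot u^{\rm a}).$$

Then

$$\dot z=-i(\Omega+B)z+f,\qquad \|f\|\le C\|z\|^2+O(t^{-\infty}),\tag{18}$$

where $Bz=\Omega^{-1/2}N'(u^{\rm a})\Omega^{-1/2}\operatorname{Re}z$ is real-linear and symmetric. Operator errors of size $\varepsilon^3=O(1/t)$ will be harmless. The difficulty is that $B$ has size $\varepsilon$.

**Lemma 3.** *There is $\nu$ with the following property. Let $K\ge\nu+1$ and let $t$ be large, depending on $K$. Suppose $z$ solves (18) on $[t,t_1]$, with $z(t_1)=0$ and $\|z(t')\|\le t'^{-K}$. Then*

$$\big|\big(z(t),\,i\varepsilon\varphi_j(y)e^{i\vartheta}e_1\big)\big|\le C\varepsilon t^{-K},\qquad j=1,\dots,8,$$

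*with $C$ independent of $K$.*

*Proof.* Regard $\Omega^{1/2}u^{\rm a}+i\Omega^{-1/2}\dot u^{\rm a}$ as a function of $(\gamma,X,p)$. Apply to it the eight derivatives $\partial_\gamma$, $\varepsilon^{-1}G^{1/2}\partial_X$, $\varepsilon\partial_\varepsilon$, $\partial_b$, $\partial_h$, $\partial_\beta$. After constant normalizations, the results are

$$Z_j=\varepsilon\varphi_j(y)e^{i\vartheta}e_1+O_{\ell^2}(\varepsilon).$$

In the coordinates $(\log\varepsilon,\hat b,\hat h,\hat\beta)$, the Jacobian of (12) is $O(1/t)$, and $\gamma,X$ are obtained by integration. So the fundamental matrix of the variational equation of (12), and its inverse, grow at most polynomially.

This matrix supplies eight polynomially bounded combinations $Y_j$ of the $Z_j$ that solve $\dot Y=-i(\Omega+B)Y+O(t^{-\infty})$. Since $\Omega+B$ is symmetric,

$$\frac d{dt}(z,iY_j)=(f,iY_j)+O(t^{-\infty}).$$

Integrating from $t_1$ and returning to the $Z_j$ gives $|(z,iZ_j)|\le C_Kt^{\nu-2K}$, with $\nu$ independent of $K$. The lemma follows. ∎

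Next we simplify $B$ by a normal form. Write $A(\hat k)$ for the Fourier multiplier with smooth periodic matrix symbol $A$. Call an operator *elementary of harmonic $n$* if it is

$$z\mapsto\varphi(y)e^{in\vartheta}A(\hat k)z\qquad\text{or}\qquad z\mapsto\varphi(y)e^{in\vartheta}A(\hat k)\bar z,$$

with $\varphi$ Schwartz. We also allow a bounded scalar factor whose time derivative is $O(\varepsilon^3)$. Writing $\varphi$ as a Fourier integral and expanding $A$ gives

$$A(\hat k)\varphi e^{in\vartheta}=e^{in\vartheta}\big[\varphi A(\hat k+nk_0)-i\varepsilon G^{-1/2}\nabla\varphi\cdot(\nabla A)(\hat k+nk_0)\big]+O(\varepsilon^2).\tag{19}$$

Thus products, adjoints and time derivatives of elementary operators are, up to $O(\varepsilon^2)$, finite sums of elementary operators with coefficients $1$ and $\varepsilon$. Similarly $B=\varepsilon B_1+\varepsilon^2B_2+O(\varepsilon^3)$, where $B_1$ and $B_2$ are sums of elementary operators. The terms of $B_1$ have harmonics $\pm1$ and profile $Q$.

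For a small symmetric $Y$, the substitution $z\to e^{-iY}z$ is symplectic. To first order it replaces $B$ by $B-\dot Y-[i\Omega,Y]$. The map $Y\mapsto\dot Y+[i\Omega,Y]$ commutes with taking adjoints, so we may solve for $Y$ term by term and then symmetrize. To leading order this map acts on symbols by

$$A\mapsto i\big(\Omega(k+nk_0)A\mp A\Omega(k)-n\omega_0A\big),$$

with the upper sign for linear terms and the lower sign for antilinear terms. By (5), for $|n|\le2$ it is smoothly invertible, except for linear terms with $n=0$ and antilinear terms with $n=2$.

One substitution therefore removes $\varepsilon B_1$, and a second removes all terms of order $\varepsilon^2$ other than these two types. The surviving terms come from products of two leading amplitudes, so their profile is $Q^2$. Call their symmetrized sums $M^{\rm l}$ and $M^{\rm a}$, respectively.

The carrier is isolated in $\Sigma$, since $G$ is invertible. Choose a cutoff $\Pi=\Pi_0+\Pi_1$ that equals one on the modes near $\Sigma$, built from smooth scalar cutoffs times band projections. Here $\Pi_0$ is supported on the lower band in a small ball $|k-k_0|<r$. The support of $\Pi_1$ lies close to the rest of $\Sigma$ and avoids the lower-band modes in this ball.

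By Lemma 1(ii) and compactness, the pieces $\Pi_iM^{\rm a}\Pi_j$ with $(i,j)\ne(0,0)$ have nonvanishing divisors when the supports are small. We remove them in the second substitution as well. Also $\Pi_0M^{\rm l}\Pi_1=O(\varepsilon)$ by (19). After a change of variable $\tilde z=(1+O(\varepsilon))z$, we are left with

$$\dot{\tilde z}=-i\big[\Omega+\varepsilon^2(M_0+M_1+M_2)\big]\tilde z+O(\varepsilon^3\|z\|+\|f\|).\tag{20}$$

Here $M_0=\Pi_0(M^{\rm l}+M^{\rm a})\Pi_0$, the operator $M_1=\Pi_1M^{\rm l}\Pi_1$ is Hermitian, and every term of $M_2$ has a factor $1-\Pi$ on one side.

Define $\|z\|_{\rm loc}=\|\langle y\rangle^{-1}(1-\Pi)z\|$. Smooth multipliers are bounded on the spaces with weights $\langle y\rangle^{\pm1}$, uniformly in $\varepsilon$. Hence

$$\|\langle y\rangle M_jz\|\le C\|z\|,\qquad|(M_2z,w)|\le C\big(\|z\|_{\rm loc}\|w\|+\|z\|\,\|w\|_{\rm loc}\big).\tag{21}$$

The operator $M_2$ may contain true phonon resonances. However, each involves a phonon that moves relative to the breather and soon leaves it. The next lemma makes this quantitative.

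**Lemma 4.** *Suppose that $\dot w=-i\Omega w+F_1+F_2$ on a time interval, with $\|w\|\le A$, $\|\langle y\rangle F_1\|\le\varepsilon^2A$ and $\|F_2\|\le\varepsilon^3A$ for a constant $A$. Then*

$$\int\varepsilon\|w\|_{\rm loc}^2\,dt\le CA^2\Big(1+\int\varepsilon^3dt\Big).$$

*Proof.* Split $1-\Pi$ into finitely many smooth cutoffs $\Pi'$ commuting with $\Omega$. For each we can find a direction $\mathbf n$ such that $\mathbf n\cdot(\nabla\Omega-v)\ge c>0$ as a quadratic form on the range of a slightly larger cutoff $\Pi''$. Away from band touchings this follows from the definition of $\Sigma$. Near them it is Lemma 1(i).

Put $w_1=\Pi'w$, $\sigma=\varepsilon\,\mathbf n\cdot(x-X)$ and $\varrho=\langle\sigma\rangle^{-1}$. The convolution kernel of $\Omega$ decays rapidly, so Taylor's formula gives

$$\partial_t\arctan\sigma+i[\Omega,\arctan\sigma]=\varepsilon\varrho\,\mathbf n\cdot(\nabla\Omega-v)\varrho+\varrho\,O(\varepsilon^2)+O(\varepsilon^3).$$

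Furthermore, $\varrho w_1=\Pi''\varrho w_1+O(\varepsilon A)$ and $\|\varrho^{-1}\Pi'F_1\|\le C\varepsilon^2A$. Therefore

$$\frac d{dt}(w_1\arctan\sigma,w_1)\ge c\varepsilon\|\varrho w_1\|^2-C\varepsilon^2A\|\varrho w_1\|-C\varepsilon^3A^2\ge\frac c2\varepsilon\|\varrho w_1\|^2-C\varepsilon^3A^2 .$$

Integrate, use $\langle y\rangle^{-1}\le C\varrho$, and sum over the pieces. ∎

We now treat the modes that do travel with the breather. Let $\mathcal H_0\subset\ell^2$ consist of the lower-band modes with $|k-k_0|\le r$. Put $\eta=-i\nabla$. By the sampling theorem, the formula

$$w_x=\text{const}\cdot e^{i\vartheta}\,[\mathbf e(k_0+\eta)\mathsf w](x-X)$$

identifies $\mathcal H_0$ isometrically with the functions $\mathsf w\in L^2(\mathbb R^2)$ whose spectrum lies in $|\eta|\le r$. Write $\mathsf w^\sharp(y)$ for the unitary rescaling of $\mathsf w$ to the variable $y$. Let $\varphi_j^\varepsilon\in\mathcal H_0$ correspond to $\mathsf w^\sharp=\varphi_j$, smoothly truncated in frequency. Up to a constant factor, $\varphi_j^\varepsilon=Z_j+O(\varepsilon)$.

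We compare (20) with the equation

$$\dot w=-i\big[\Omega+\varepsilon^2(M_0+M_1)\big]w+i\varepsilon^2\kappa\sum_j(w,i\varphi_j^\varepsilon)\,i\varphi_j^\varepsilon .\tag{22}$$

**Lemma 5.** *If $r$ is small, there is $\nu'$ such that solutions of (22) satisfy $\|w(t')\|\le C(t'/t)^{\nu'}\|w(t)\|$ for large $t$ and all $t'\ge t$.*

*Proof.* The flow preserves $\mathcal H_0$ and its orthogonal complement, and it is unitary on the complement. On $\mathcal H_0$ it reads $\dot{\mathsf w}=iS\mathsf w$, where

$$S=\dot\gamma+\dot X\cdot\eta-\omega_-(k_0+\eta)-\varepsilon^2M_0+\varepsilon^2\kappa\sum_j(\,\cdot\,,i\varphi_j^\varepsilon)\,i\varphi_j^\varepsilon .$$

In this frame $M_0$ depends on time only through $\varepsilon$, apart from aliasing terms. By Poisson summation, those terms and their time derivatives are $O(t^{-\infty})$. From (16) we get $\|\dot S\|\le C\varepsilon^5$.

Expanding the symbols at $k_0$ gives

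$$\varepsilon^{-2}(S\mathsf w,\mathsf w)=(\tilde L\mathsf w^\sharp,\mathsf w^\sharp)+\kappa\sum_j(\mathsf w^\sharp,i\varphi_j)^2+\big(O(r)+O_r(\varepsilon)\big)\|\mathsf w^\sharp\|_{H^1}^2,$$

where $\tilde Lw=(1-\Delta)w-Q^2(c_1w+c_2\bar w)$ for some constants $c_1,c_2$.

To identify these constants, let $\varphi_j$ be $iQ$ or a component of $\nabla Q$. The right sides of (12) do not contain $\gamma$ or $X$. So the corresponding $Z_j$, in the new variable, solves (20) with error $O(\varepsilon^3)$. Pair it with the element of $\mathcal H_0$ given by a fixed $\mathsf w^\sharp=\varphi$ whose Fourier transform is smooth and compactly supported.

Up to a constant factor, this pairing is $(\varphi_j,\varphi)+O(\varepsilon)$. By (20) and (21), its time derivative is $\varepsilon^2[(i\tilde L\varphi_j,\varphi)+O(\varepsilon)]$. Integrating over a time $\varepsilon^{-2}$ and letting $t\to\infty$ shows that $\tilde L\varphi_j=0$. Thus $c_1-c_2=1$ and $c_1+c_2=3$, which means $\tilde L=L$.

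By (11), the form $(S\mathsf w,\mathsf w)$ is now comparable to $\|\mathcal W\mathsf w\|^2$, where $\mathcal W=(\varepsilon^2+|\eta|^2)^{1/2}$. Moreover,

$$\Big|\frac d{dt}(S\mathsf w,\mathsf w)\Big|=|(\dot S\mathsf w,\mathsf w)|\le\frac Ct(S\mathsf w,\mathsf w).$$

Hence the propagator $\mathcal P$ from $t$ to $t'$, and its inverse, are bounded by $C(t'/t)^{\nu'}$ in the norm $\|\mathcal W(t)\,\cdot\|$. Since $\mathcal P$ is symplectic, $\mathcal P=-i(\mathcal P^{-1})^*i$. It therefore obeys the same bound in the norm $\|\mathcal W(t)^{-1}\cdot\|$. Interpolation between these two norms proves the lemma. ∎

We can now prove the theorem. Let $u^{(n)}$ be the exact solution with the same displacements and velocities as $u^{\rm a}$ at time $n$. We claim that, for every large $K$, there is $t_K$ independent of $n$ such that

$$\|z(t)\|\le t^{-K}\qquad(t_K\le t\le n).\tag{23}$$

Suppose this bound holds on $[t,n]$. Let $w$ solve (22) with $\|w(t)\|=1$. By Lemma 3, the finite-rank term of (22), applied to $\tilde z(t')$, is $O(\varepsilon^3t'^{-K})$. The flow of (22) is symplectic, so (20) and (21) give

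$$\Big|\frac d{dt'}(\tilde z,iw)\Big|\le C\varepsilon^3t'^{-K}\|w\|+C\varepsilon^2\big(\|\tilde z\|_{\rm loc}\|w\|+\|\tilde z\|\,\|w\|_{\rm loc}\big).$$

The constant is independent of $K$ once $t_K$ is large.

Divide $[t,n]$ at the times $te^{l/K}$, $l=0,1,\dots$. On the $l$th piece,

$$\int\varepsilon^3dt'\le C/K,\qquad\|\tilde z\|\le2t^{-K}e^{-l},\qquad\|w\|\le Ce^{\nu'(l+1)/K}.$$

Lemma 4 applies to both $\tilde z$ and $w$. Write $\varepsilon^2=\varepsilon^{3/2}\varepsilon^{1/2}$, use the Cauchy–Schwarz inequality, and recall that $\tilde z(n)=0$. Taking the supremum over $w(t)$, we obtain

$$\|z(t)\|\le CK^{-1/2}t^{-K}\sum_{l\ge0}e^{-l+\nu'(l+1)/K}\le\tfrac12t^{-K}$$

for large $K$. Local existence in $\ell^2$ and continuity now prove (23).

The forces have finite range. By the Arzelà–Ascoli theorem, a subsequence of $u^{(n)}$ converges at every site, locally uniformly in time, to an exact solution $u$. Fatou's lemma preserves (23) for every large $K$. Thus $u$ and $\dot u$ differ from $u^{\rm a}$ and $\dot u^{\rm a}$ by $O(t^{-\infty})$.

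Formula (7) and the bound on the exterior energy follow from (17) and the Schwartz decay of the profile. The conserved energy equals its limit as $t\to\infty$. This is the limit of the Riemann sum $2\omega_0^2\sum_x|\Psi(x)|^2$ over cells of area $\sqrt3/2$, which is the stated value $E$.

For several breathers, let $u^{\rm a}$ be the sum of their approximate solutions. The centers separate linearly and the widths are $O(t^{1/3})$. All cross terms in the residual, in Lemma 3 and in the normal form are therefore $O(t^{-\infty})$.

Distinct velocities have disjoint sets $\Sigma$, so the cutoffs can be given disjoint supports. Equation (22) then splits into one block $\mathcal H_0$ for each breather and a unitary remainder, and Lemma 5 holds as before.

For each breather, apply Lemma 4 to $\chi((x-X)/t)\,w$, and likewise for $\tilde z$. Here $\chi$ is a smooth cutoff that equals one near zero and excludes the other centers. Its derivatives cause errors $O(1/t)=O(\varepsilon^3)$, and $\langle y\rangle^{-1}=O(\varepsilon^2)$ wherever $\chi\ne1$. The proof of (23) is then unchanged, and the theorem is proved. ∎

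The confinement is a nonlinear effect. In the harmonic lattice, the energy of any $\ell^2$ solution inside a strip $|x_2|\le o(t)$ tends to zero. Indeed, the proof of Lemma 1 shows that $\partial_2\omega_\pm$ vanishes only on a null set. Data with smooth Fourier transform supported away from that set and from the band touchings are dense, and for them the claim follows by integrating by parts in $k_2$. In contrast, (7) keeps asymptotically all its energy in any strip whose width grows faster than $t^{1/3}$.

The breathers are sub-sonic, since the longitudinal phonon at $k=(q,0)$ has a larger slope $d_L'$ and a lower frequency than the carrier. Their envelope is compressed along the direction of motion, because $G_{11}$ is small.

The result is also insensitive to the form of the on-site potential. We used only that it is smooth and even, has quadratic part $m|u|^2/2$ with $m>2$, and gives $c_4>0$. The egg-box potential of [3] has quartic part $-\pi^2m|u|^4/6$, while the bond terms in $c_4/6$ exceed $28.4$. With the bonds of (1), the theorem therefore holds for that potential when $2<m\le17$. This includes the value $m\approx4.9$ used in [3].

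Earlier evidence for QOD transport in this model was numerical [2,3], including traveling waves with extended phonon wings [8]. Butt and Wattis [9] formally derived Townes envelopes, the ellipticity condition and the amplitude-independent energy for a scalar hexagonal lattice, and Wattis and Alzaidi [10] gave an asymptotic analysis of a two-component square lattice. Rigorous work on chains includes the validity of the envelope equation for times of order $\varepsilon^{-2}$ [11] and traveling breathers with small nondecaying tails [12]. We know of no published proof that a two-component 2-D lattice supports a finite-energy moving breather of unlimited range. Whether its width can stay bounded, and whether an impulse on a few atoms can launch it, remain open. We make no claim of stability.

### Acknowledgments

The model and the question come from [2]. The modulation of the Townes profile follows Fibich and Papanicolaou [13] and Raphaël and Szeftel [7]. Backward integration followed by compactness is the method of Merle and Martel [14]. For mass-critical partial differential equations, scaling laws fixed by a perturbation appear in [15], and flattening solitons in [16]. Lemma 4 adapts the standard positive-commutator proof of local smoothing.

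---

[1] F. M. Russell and D. R. Collins, Radiat. Meas. **25**, 67 (1995).

[2] J. L. Marín, J. C. Eilbeck and F. M. Russell, Phys. Lett. A **248**, 225 (1998); arXiv:patt-sol/9709002.

[3] J. Bajārs, J. C. Eilbeck and B. Leimkuhler, Physica D **301–302**, 8 (2015); arXiv:1409.0355.

[4] F. M. Russell and J. C. Eilbeck, Europhys. Lett. **78**, 10004 (2007).

[5] M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).

[6] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[7] P. Raphaël and J. Szeftel, J. Amer. Math. Soc. **24**, 471 (2011); arXiv:1001.1627.

[8] J. Bajārs and J. F. R. Archilla, arXiv:2201.03207.

[9] I. A. Butt and J. A. D. Wattis, J. Phys. A **40**, 1239 (2007); arXiv:nlin/0612017.

[10] J. A. D. Wattis and A. S. M. Alzaidi, Physica D **401**, 132207 (2020).

[11] J. Giannoulis and A. Mielke, Nonlinearity **17**, 551 (2004).

[12] G. James and Y. Sire, Commun. Math. Phys. **257**, 51 (2005).

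[13] G. Fibich and G. Papanicolaou, SIAM J. Appl. Math. **60**, 183 (1999).

[14] F. Merle, Commun. Math. Phys. **129**, 223 (1990); Y. Martel, Amer. J. Math. **127**, 1103 (2005).

[15] S. Le Coz, Y. Martel and P. Raphaël, Rev. Mat. Iberoam. **32**, 795 (2016).

[16] Y. Lan, Anal. PDE **12**, 43 (2019); Y. Martel and D. Pilod, arXiv:1903.10756.
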